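\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mult}{\operatorname{mult}}

\title[The structure of $U_v(A(0,2)^{(4)})^{+}$]{A short proof of the structure theorem for $U_v(A(0,2)^{(4)})^{+}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $v$ not a root of unity, F.~Li proved that the algebra $U_v(A(0,2)^{(4)})^{+}$, given by two quantum Serre relations, is a Nichols algebra, and found its root multiplicities and a PBW basis. We give a short proof of these results which needs no commutation relations between root vectors beyond the Serre relations. A symmetry of a free resolution determines the Hilbert series, and two small modules show that the PBW monomials are linearly independent.
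\end{abstract}

\maketitle

\section*{Introduction}

Defining relations for quantum affine superalgebras go back to Yamane \cite{Ya}. Among the affine Lie superalgebras in van de Leur's list \cite{vdL}, the family $A(2m,2n)^{(4)}$ is hard to handle, because it has odd imaginary roots and its imaginary root vectors fail to commute. This already happens for its rank two member $A(0,2)^{(4)}$.

The corresponding Nichols algebra $B(\V)$ has braiding matrix
$\left(\begin{smallmatrix} q&q^{-1}\\ q^{-1}&-q\end{smallmatrix}\right)$ with $q=v^2$. It is one of the rank two affine examples of Cuntz \cite{Cu}. Li \cite{Li} determined its structure for every $q$ which is not a root of unity. First, $B(\V)$ is isomorphic to $U_v(A(0,2)^{(4)})^{+}$. Second, the imaginary root $n\delta$ has multiplicity two if $n\equiv2\pmod 4$, and one otherwise. Third, the ordered monomials in certain iterated brackets $X_n$, $Y_n$, $L_{2n}$, $M_{2n-1}$ form a basis. Li's proof derives the commutation relations among these elements by several long inductions, builds primitive elements of a subquotient from logarithms and arctangents, and then traces the relations back to the Serre relations. The thesis \cite{Lithesis} goes on to a Drinfeld second realization. We know of no other proof.

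We reprove the three statements, as Theorems \ref{thm:iso} and \ref{thm:pbw}, by computing the Hilbert series first. For both algebras, the groups $\Tor_j(\C,\C)$ can be nonzero only in the degrees $a\alpha_1+b\alpha_2$ with $(a-b)^2=a+b$. Together with the Serre relations, this forces the inverse of the Hilbert series to be Jacobi's theta series. The isomorphism and the multiplicities follow at once. The PBW monomials have the right number in each degree, so it only remains to show that they are linearly independent. We do this with two modules, of ranks two and four. No result of \cite{Li} is used, and the commutation formulas found there are neither needed nor recovered.

Several of the ideas come from elsewhere. The first step follows the Casimir argument of Kac--Moody theory \cite{GL,GK}; see \cite{Kac} for superalgebras and \cite{HK,CHW} for quantum versions. We replace the Casimir element by a flip on the tensor square of a resolution, a device familiar from the commutativity of Hopf algebra cohomology. For defining relations, the resulting degree condition is a known consequence of the formula for the square of the antipode; see for instance \cite[Section 2]{Xi}. Weyl groupoid symmetries of the cohomology of Nichols algebras are studied in \cite{SW}. The matrix coefficients of our two modules correspond to the alternating words of Terwilliger \cite{Te} and the doubly alternating words of Ruan \cite{Ru} for $U_q(\widehat{\mathfrak{sl}}_2)^+$. The operator $D$ of Section \ref{ss:M}, its iterates and their Gram determinant occur in the work of Poletaeva and Serganova \cite{PS} on the $W$-algebra of $Q(n)$, and Section \ref{ss:L} is an analogue of tensoring with their one-dimensional modules. The truncated comultiplication $\Delta_0$ is that of the subquotient of \cite{AAH}, which is also central in \cite{Li}. Lemma \ref{lem:slopes} is the usual argument for convex orders; compare \cite{TW}.

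Section 1 fixes the notation. Section 2 computes the Hilbert series and proves the isomorphism. Section 3 proves the linear independence, and Section 4 collects the multiplicities and the PBW basis.

\section{Preliminaries}

Throughout, $q=v^2\in\C^\times$ is not a root of unity, and $\theta=q-q^{-1}$.

\subsection{The braided vector space $\V$ and its Nichols algebra}

Let $\V$ have basis $x_1,x_2$ and braiding matrix $q_{11}=q$, $q_{12}=q_{21}=q^{-1}$, $q_{22}=-q$. Grade $T(\V)$ by $\mathbb N_0^2$, with $\deg x_i=\alpha_i$, and put $\delta=\alpha_1+\alpha_2$. A degree $\beta=a\alpha_1+b\alpha_2$ has \emph{length} $|\beta|=a+b$ and \emph{weight} $\wt\beta=a-b$, and we write $t^\beta=t_1^at_2^b$. The bicharacter with $\chi(\alpha_i,\alpha_j)=q_{ij}$ is
\begin{equation}\label{eq:chi}
\chi(a\alpha_1+b\alpha_2,\,a'\alpha_1+b'\alpha_2)=(-1)^{bb'}q^{(a-b)(a'-b')}.
\end{equation}
For homogeneous elements we abbreviate $\chi(\deg x,\deg y)$ to $\chi(x,y)$. Brackets and tensor products of graded algebras are always braided:
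\[
[x,y]=xy-\chi(x,y)yx,\qquad (x\otimes y)(x'\otimes y')=\chi(y,x')\,xx'\otimes yy'.
\]
In a tensor product the bracket refers to the total degree.

The algebra $T(\V)$ is a braided Hopf algebra in which $x_1,x_2$ are primitive. A \emph{pre-Nichols algebra} is its quotient by a graded Hopf ideal concentrated in lengths at least two. The \emph{Nichols algebra} $B=B(\V)$ is the quotient by the largest such ideal, which is the radical of the standard bilinear form. For a pre-Nichols algebra $R=\bigoplus_\beta R^\beta$ let $H_R=\sum_\beta(\dim R^\beta)t^\beta$.

\subsection{The algebra $U_v(A(0,2)^{(4)})^{+}$}

The quantum Serre elements are
\begin{align*}
S_1&=[x_1,[x_1,[x_1,x_2]]]\\
&=x_1^3x_2-(q+1+q^{-1})(x_1^2x_2x_1-x_1x_2x_1^2)-x_2x_1^3,\\
S_2&=[x_2,[x_2,[x_2,x_1]]]\\
&=x_2^3x_1-(q-1+q^{-1})(x_2^2x_1x_2+x_2x_1x_2^2)+x_1x_2^3,
\end{align*}
and by definition $U=U_v(A(0,2)^{(4)})^{+}$ is $T(\V)/(S_1,S_2)$. Both elements are primitive, because $q_{ii}^2q_{12}q_{21}=1$; this is the standard computation \cite[Lemma A.1]{AS}. Hence $U$ is a pre-Nichols algebra, and there is a canonical surjection $U\to B$.

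\subsection{Root vectors and multiplicities}

As in \cite{Li}, put $X_1=x_1$, $Y_1=x_2$, $M_1=L_1=[x_1,x_2]$ and, for $n\ge1$,
\begin{align*}
X_{n+1}&=[X_n,L_1]=X_nL_1+(-1)^nL_1X_n,\\
Y_{n+1}&=[L_1,Y_n]=L_1Y_n-(-1)^nY_nL_1,\\
L_n&=[x_1,Y_n]=x_1Y_n-q^{-1}Y_nx_1,\\
M_{2n+1}&=[L_2,M_{2n-1}]=L_2M_{2n-1}-M_{2n-1}L_2.
\end{align*}
Then $\deg X_n=n\delta-\alpha_2$ and $\deg Y_n=n\delta-\alpha_1$, while $L_n$ and $M_n$ have degree $n\delta$. In this notation $S_1=[X_1,X_2]$ and $S_2=[Y_2,Y_1]$.

Root multiplicities are defined through Kharchenko's theorem \cite{Kh}, in the form given in \cite[Section 3]{HZ}. Let $N_\beta$ be the order of $\chi(\beta,\beta)$ if $\chi(\beta,\beta)\ne1$, and $N_\beta=\infty$ otherwise. The theorem provides a totally ordered set of homogeneous \emph{root vectors} such that the decreasing products, in which each root vector of degree $\beta$ has exponent less than $N_\beta$, form a basis of $B$. The multiplicity $\mult\beta$ is the number of root vectors of degree $\beta$. By \eqref{eq:chi}, $N_\beta=2$ if $\beta$ is an odd multiple of $\delta$, and $N_\beta=\infty$ otherwise. Therefore
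\begin{equation}\label{eq:mult}
H_B=\prod_{N_\beta=2}(1+t^\beta)^{\mult\beta}\prod_{N_\beta=\infty}(1-t^\beta)^{-\mult\beta}.
\end{equation}
By induction on $|\beta|$, this identity determines the multiplicities. We make no other use of Kharchenko's theorem.

\section{The isomorphism of $U_v(A(0,2)^{(4)})^{+}$ and $B(\V)$}

\subsection{Degrees of the homology}

In this subsection, modules are $\mathbb N_0^2$-graded with finite-dimensional components, and module maps preserve degrees.

\begin{propo}\label{prop:tor}
Let $R$ be a pre-Nichols algebra of $\V$. If some $\Tor^R_j(\C,\C)$ is nonzero in degree $\beta=a\alpha_1+b\alpha_2$, then $(a-b)^2=a+b$.
\end{propo}

\begin{proof}
The tensor product of left $R$-modules $P,Q$ is a module through $\Delta$:
\[
x_i(p\otimes p')=x_ip\otimes p'+\chi(x_i,p)\,p\otimes x_ip'.
\]
If $P$ is free, then so is $P\otimes Q$. Indeed, for $P=Rp$ the map $R\otimes Q\to P\otimes Q$, $r\otimes p'\mapsto r(p\otimes p')$, is bijective, because $r(p\otimes p')$ equals $rp\otimes p'$ plus terms whose first factor has smaller length.

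Write $\overline Q=\C\otimes_RQ=Q/(x_1Q+x_2Q)$. Let $\varepsilon:P\to\C$ be a free resolution. Then $P\otimes P$ is also a free resolution of $\C$, and $\varepsilon\otimes\id$ and $\id\otimes\varepsilon$ are chain maps $P\otimes P\to P$ lifting the identity of $\C$. So they induce one and the same isomorphism
\[
\pi:H_\bullet(\overline{P\otimes P})\longrightarrow H_\bullet(\overline P)=\Tor^R_\bullet(\C,\C).
\]

Let $f:\Z^2\to\C^\times$ be the character with $f(\alpha_i)=\chi(\alpha_i,\beta-\alpha_i)$. On the degree $\beta$ part of $P\otimes P$ define a chain map $\sigma$ by
\[
\sigma(p\otimes p')=(-1)^{jk}f(\deg p)\,p'\otimes p\qquad(p\in P_j,\ p'\in P_k).
\]
If $\deg p+\deg p'=\beta-\alpha_i$, then $f(\alpha_i)=\chi(x_i,p)\chi(x_i,p')$, and hence
\[
\sigma\bigl(x_i(p\otimes p')\bigr)=(-1)^{jk}f(\deg p)\,\chi(x_i,p)\;x_i(p'\otimes p).
\]
Thus $\sigma$ descends to the degree $\beta$ part of $\overline{P\otimes P}$. Since $\varepsilon$ vanishes outside degree zero,
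\[
(\id\otimes\varepsilon)\sigma=\varepsilon\otimes\id,\qquad
(\varepsilon\otimes\id)\sigma=f(\beta)\,(\id\otimes\varepsilon).
\]
On homology in degree $\beta$ these identities read $\pi\sigma=\pi$ and $\pi\sigma=f(\beta)\pi$. If this homology is nonzero, then
\[
1=f(\beta)=\chi(\beta,\beta)\,q^{-a}(-q)^{-b}=q^{(a-b)^2-a-b},
\]
and the exponent must vanish.
\end{proof}

\subsection{The Hilbert series}

\begin{propo}\label{prop:hilbert}
For $R=U$ and for $R=B$,
\[
H_R^{-1}=\prod_{n\ge1}(1-t_1^nt_2^{n-1})(1-t_1^{n-1}t_2^{n})(1-t_1^nt_2^n).
\]
\end{propo}

\begin{proof}
The Euler characteristic of a minimal free resolution of $\C$ shows that $H_R^{-1}$ is the alternating sum of the Hilbert series of the $\Tor_j^R(\C,\C)$. Solving $(a-b)^2=a+b$ in terms of $n=a-b$, we get from Proposition \ref{prop:tor}
\begin{equation}\label{eq:theta}
H_R^{-1}=\sum_{n\in\Z}\kappa_n\,t_1^{n(n+1)/2}\,t_2^{n(n-1)/2},\qquad\kappa_n\in\Z,\quad \kappa_0=1.
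\end{equation}

The relation $S_1=0$ gives $x_1^kx_2\in\sum_{i\le2}x_1^ix_2\,\C[x_1]$ for all $k$. So, for fixed $b$, the right $\C[x_1]$-module $\bigoplus_aR^{a\alpha_1+b\alpha_2}$ is generated by the finitely many words $x_1^{i_1}x_2\cdots x_1^{i_b}x_2$ with $i_1,\dots,i_b\le2$. Its Hilbert series is therefore a polynomial in $t_1$ divided by $1-t_1$. For $b=0$ this polynomial is $1$. Indeed, $x_i^k\neq0$ for all $k$ by induction, since the component of $\Delta(x_i^k)$ in $R^{\alpha_i}\otimes R$ is $(1+q_{ii}+\dots+q_{ii}^{k-1})\,x_i\otimes x_i^{k-1}$. Hence $(1-t_1)H_R$ is a unit of $\Z[t_1][[t_2]]$, and
\[
H_R^{-1}\in(1-t_1)\,\Z[t_1][[t_2]].
\]
Setting $t_1=1$ in \eqref{eq:theta} gives $\kappa_n+\kappa_{1-n}=0$. The same argument with $S_2$ and $t_2=1$ gives $\kappa_n+\kappa_{-1-n}=0$. Thus $\kappa_1=-1$ and $\kappa_{n+2}=\kappa_n$, that is, $\kappa_n=(-1)^n$. Jacobi's triple product identity now turns \eqref{eq:theta} into the stated product.
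\end{proof}

A graded surjection between algebras with equal Hilbert series is bijective. So we have proved the first main result.

\begin{theor}\label{thm:iso}
If $q=v^2$ is not a root of unity, then the canonical map $U_v(A(0,2)^{(4)})^{+}\to B(\V)$ is an isomorphism. In other words, $B(\V)$ is presented by the generators $x_1,x_2$ and the quantum Serre relations.
\end{theor}

\section{Linear independence in $B(\V)$}

Let $B_0$, $B_{>0}$ and $B_{\ge0}$ be the sums of the components of $B$ of zero, positive and nonnegative weight. Then $B_{>0}\otimes B$ is an ideal of the algebra $B_{\ge0}\otimes B$. We write $\equiv$ for congruence modulo this ideal.

\subsection{The comultiplication}

\begin{lemma}\label{lem:delta}
We have $\Delta(X_n)\equiv1\otimes X_n$ and
\begin{gather}
\Delta(L_1)\equiv L_1\otimes1+1\otimes L_1,\label{eq:L1}\\
\Delta(L_2)\equiv L_2\otimes1+1\otimes L_2-\theta L_1\otimes L_1.\label{eq:L2}
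\end{gather}
Moreover, the elements $Z_n=\Delta(Y_n)-Y_n\otimes1$ and $\Delta(L_n)$ lie in $B_{\ge0}\otimes B$, and
\begin{align}
Z_{n+1}&=[\Delta(L_1),Z_n]+(-1)^n\theta L_n\otimes x_2,\qquad Z_1=1\otimes x_2,\label{eq:Z}\\
\Delta(L_n)&=L_n\otimes1+[\Delta(x_1),Z_n].\label{eq:Ln}
\end{align}
\end{lemma}

\begin{proof}
The map $\Delta$ preserves brackets, and for homogeneous $x,y$
\[
[1\otimes x,y\otimes1]=0,\qquad[x\otimes1,1\otimes y]=(1-\chi(x,y)^2)\,x\otimes y.
\]
Hence
\[
\Delta(L_1)=L_1\otimes1+1\otimes L_1+q^{-1}\theta\,x_1\otimes x_2.
\]
This gives \eqref{eq:L1} and, by induction, $\Delta(X_n)\equiv 1\otimes X_n$. Since $\chi(x_2,Y_n)=(-1)^nq$ and $\chi(L_1,Y_n)=(-1)^n$, we have
\[
[x_1\otimes x_2,Y_n\otimes1]=(-1)^nq\,L_n\otimes x_2.
\]
Expanding $\Delta(Y_{n+1})=[\Delta(L_1),Y_n\otimes1+Z_n]$ now gives \eqref{eq:Z}, and expanding $\Delta(L_n)=[\Delta(x_1),Y_n\otimes1+Z_n]$ gives \eqref{eq:Ln}. By induction, $Z_n$ and $\Delta(L_n)$ lie in $B_{\ge0}\otimes B$. Finally $Z_2\equiv1\otimes Y_2-\theta L_1\otimes x_2$, so \eqref{eq:Ln} yields \eqref{eq:L2}.
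\end{proof}

Let $K\subset B_0$ be the subalgebra generated by $L_1$ and $L_2,L_4,L_6,\dots$. It contains all $M_{2n-1}$, and $\Delta(K)\subset B_{\ge0}\otimes B$.

\subsection{Two modules}\label{ss:modules}

Let $W_1$ and $W_2$ be free $\C[\xi]$-modules with bases $e_0,e_1$ and $e_0,\dots,e_3$. Let $x_1,x_2$ act on them $\C[\xi]$-linearly by
\[
W_1:\ e_0\overset{x_2}{\longmapsto}e_1\overset{x_1}{\longmapsto}\xi e_0,\qquad
W_2:\ e_0\overset{x_2}{\longmapsto}e_1\overset{x_2}{\longmapsto}e_2\overset{x_1}{\longmapsto}e_3\overset{x_1}{\longmapsto}\xi e_0,
\]
and by zero on the basis vectors where no arrow is shown. A word of length four which acts nontrivially has degree $2\delta$. So $S_1$ and $S_2$ act by zero, and $W_1,W_2$ are $B$-modules by Theorem \ref{thm:iso}.

In $W_k$, a word of nonnegative weight kills $e_0$ unless it is a power $(x_1^kx_2^k)^n$, which sends $e_0$ to $\xi^ne_0$. Hence $xe_0=\phi_k(x)e_0$ defines an algebra map
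\[
\phi_k:B_{\ge0}\to\C[\xi].
\]
It sends $B^{kn\delta}$ into $\C\xi^n$ and vanishes in all other degrees.

In $W_1$ we have $L_1e_0=\xi e_0$ and $L_1e_1=-q^{-1}\xi e_1$. Therefore
\[
X_{n+1}e_1=\bigl((-1)^n-q^{-1}\bigr)\xi X_ne_1,\qquad
Y_{n+1}e_0=-\bigl((-1)^n+q^{-1}\bigr)\xi Y_ne_0.
\]
It follows that
\begin{equation}\label{eq:phi1}
X_n\ne0,\qquad Y_n\ne0,\qquad\phi_1(L_1)=\xi,\qquad\phi_1(L_2)=(1-q^{-1})\xi^2.
\end{equation}

In $W_2$ we have $L_1e_0=0$, $L_1e_1=e_3$ and $L_1e_3=-q^{-1}\xi e_1$. Therefore $Y_ne_0=L_1^{n-1}e_1$ and $\phi_2(L_{2n})=(-q^{-1})^{n-1}\xi^n$. In terms of the series $L(u)=1+\theta\sum_{n\ge1}L_{2n}u^n$, this says that
\begin{equation}\label{eq:phi2}
\phi_2(L(u))=\frac{1+q\xi u}{1+q^{-1}\xi u}.
\end{equation}

\subsection{The elements $M_{2n-1}$}\label{ss:M}

\begin{propo}\label{prop:M}
For each $r\ge0$, the monomials $M_1^{b_0}M_3^{b_1}\cdots M_{2r+1}^{b_r}$ are linearly independent.
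\end{propo}

\begin{proof}
Let $A$ be the subalgebra generated by $L_1$ and $L_2$. By \eqref{eq:L1} and \eqref{eq:L2}, reducing $\Delta$ modulo $B_{>0}\otimes B$ gives an algebra map $\Delta_0:A\to A\otimes A$. Here $\chi(m\delta,n\delta)=(-1)^{mn}$. Give $\xi$ the degree $\delta$. Then $\C[\xi]^{\otimes N}$ is generated by $\xi_1,\dots,\xi_N$ with $\xi_i\xi_j=-\xi_j\xi_i$ for $i\ne j$, and the elements $y_i=\xi_i^2$ are central. Define algebra maps $\Phi_N:A\to\C[\xi]^{\otimes N}$ by $\Phi_1=\phi_1$ and $\Phi_N=(\Phi_{N-1}\otimes\phi_1)\Delta_0$. Then
\[
\Phi_N(L_1)=\sum_i\xi_i,\qquad
\Phi_N(L_2)=(1-q^{-1})\sum_iy_i-\theta\sum_{i<j}\xi_i\xi_j.
\]

Take $N=2r+1$ and extend scalars from $\C[y_1,\dots,y_N]$ to its fraction field $F$. We obtain the Clifford algebra of $E=\bigoplus_iF\xi_i$, with the form $(\xi_i,\xi_j)=\delta_{ij}y_i$. The commutator with $\frac12\sum_{i<j}\xi_i\xi_j$ acts on $E$ by the skew-adjoint operator
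\[
D\xi_k=y_k\sum_i\sgn(k-i)\,\xi_i.
\]
Put $m_n=D^n(\xi_1+\dots+\xi_N)$ and $\mu_n=(m_0,m_n)$. Then
\[
\Phi_N(M_{2n+1})=(-2\theta)^nm_n,\qquad(m_i,m_j)=(-1)^i\mu_{i+j}.
\]

We compute $G=\sum_{n\ge0}\mu_nu^{n+1}$. Write $(1-uD)^{-1}m_0=\sum_iw_i\xi_i$ with $w_i\in F[[u]]$. Then $G=u\sum_ky_kw_k$ and $w_i=1+u\sum_k\sgn(k-i)\,y_kw_k$. The series
\[
h_i=1+u\sum_{k>i}y_kw_k-u\sum_{k\le i}y_kw_k\qquad(0\le i\le N)
\]
satisfy $h_{i-1}=(1+uy_i)w_i$ and $h_i=(1-uy_i)w_i$ for $1\le i\le N$. Hence
\[
\frac{1+G}{1-G}=\frac{h_0}{h_N}=\prod_{i=1}^N\frac{1+uy_i}{1-uy_i},
\quad\text{that is,}\quad
G=\tanh\Bigl(\sum_{k\text{ odd}}\frac{p_k}{k}u^k\Bigr),
\]
where $p_k=\sum_iy_i^k$. So $\mu_n=0$ for odd $n$, and $\mu_{2n}$ equals $p_{2n+1}/(2n+1)$ plus a polynomial in $p_1,\dots,p_{2n-1}$. Since $p_1,\dots,p_N$ are algebraically independent over $\C$, so are $\mu_0,\mu_2,\dots,\mu_{2r}$.

The Gram determinant $\Gamma_n$ of $m_0,\dots,m_n$ equals $(-1)^n\mu_{2n}\Gamma_{n-1}$ plus a polynomial in $\mu_0,\dots,\mu_{2n-2}$, where $\Gamma_{-1}=1$. By induction $\Gamma_r\ne0$, so $m_0,\dots,m_r$ are linearly independent over $F$. By the basis theorem for Clifford algebras, the products $m_0^{b_0}\cdots m_r^{b_r}$ with all $b_n\in\{0,1\}$ are linearly independent over $F$. The squares $m_n^2=(-1)^n\mu_{2n}$, $0\le n\le r$, lie in $F$ and are algebraically independent over $\C$. Hence the products with arbitrary exponents are linearly independent over $\C$.
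\end{proof}

\subsection{The elements $L_{2n}$}\label{ss:L}

\begin{lemma}\label{lem:shift}
For any $g_1,\dots,g_r\in\C$ there is an algebra endomorphism of $K$ which fixes every $M_{2n-1}$ and sends
\begin{equation}\label{eq:shift}
L_{2n}\longmapsto\theta^{-1}g_n+\sum_{j=0}^{n-1}g_jL_{2n-2j}\qquad(1\le n\le r),
\end{equation}
where $g_0=1$.
\end{lemma}

\begin{proof}
For $\lambda\in\C$ let $\psi:B_{\ge0}\to\C$ be $\phi_2$ evaluated at $\xi=\lambda$. It vanishes outside the degrees $2n\delta$, and $\chi(\,\cdot\,,2n\delta)=1$. So $\psi\otimes\id:B_{\ge0}\otimes B\to B$ is an algebra map. It sends $\Delta(x_1)$ to $x_1$ and $\Delta(L_1)$ to $L_1$. Write $\psi(L(u))=\sum_{j\ge0}\gamma_ju^j$ and $z_n=(\psi\otimes\id)(Z_n)$. By \eqref{eq:Z},
\[
z_1=x_2,\qquad z_{n+1}=L_1z_n-(-1)^nz_nL_1+(-1)^n\theta\psi(L_n)\,x_2.
\]
Since $\theta\psi(L_{2j})=\gamma_j$ and $\psi(L_n)=0$ for odd $n$, induction gives $z_n=\sum_{0\le2j<n}\gamma_jY_{n-2j}$. By \eqref{eq:Ln}, the algebra map $\Psi_\lambda=(\psi\otimes\id)\Delta:K\to B$ therefore sends $L_{2n}$ to $\theta^{-1}\gamma_n+\sum_{j<n}\gamma_jL_{2n-2j}$. In view of \eqref{eq:phi2}, we have shown that
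\[
\Psi_\lambda(L_1)=L_1,\qquad\Psi_\lambda(L(u))=\frac{1+q\lambda u}{1+q^{-1}\lambda u}\,L(u).
\]
So $\Psi_\lambda$ maps $K$ to $K$. It adds a scalar to $L_2$, and thus fixes every $M_{2n-1}$.

The composite $\Psi_{\lambda_1}\cdots\Psi_{\lambda_r}$ multiplies $L(u)$ by
\[
\exp\Bigl(\sum_{n\ge1}(-1)^{n-1}\,\frac{q^n-q^{-n}}{n}\,(\lambda_1^n+\dots+\lambda_r^n)\,u^n\Bigr).
\]
The first $r$ power sums of $r$ complex numbers can be prescribed freely, and $q^n\ne q^{-n}$. So we can make this series agree with $\sum_{j=0}^rg_ju^j$ modulo $u^{r+1}$.
\end{proof}

\begin{propo}\label{prop:K}
The monomials $M_1^{b_0}M_3^{b_1}\cdots L_2^{c_1}L_4^{c_2}\cdots$ are linearly independent.
\end{propo}

\begin{proof}
Suppose that $\sum_cA_c\,L_2^{c_1}\cdots L_{2r}^{c_r}=0$, where the $A_c$ are linear combinations of monomials in the $M_{2n-1}$ and are not all zero. Applying Lemma \ref{lem:shift}, we obtain a polynomial in $g_1,\dots,g_r$, with coefficients in $K$, which vanishes on $\C^r$. Assign to $g_j$ the degree $j$. The right side of \eqref{eq:shift} is then $\theta^{-1}g_n$ plus terms of smaller degree. Choose $c$ with $A_c\ne0$ and $\sum_jjc_j$ maximal. The coefficient of $g_1^{c_1}\cdots g_r^{c_r}$ in our polynomial is $\theta^{-(c_1+\dots+c_r)}A_c\neq0$, a contradiction. So all $A_c$ vanish, and Proposition \ref{prop:M} finishes the proof.
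\end{proof}

\subsection{The elements $X_n$ and $Y_n$}

For $s\in\mathbb Q$ put $\ell_s(\beta)=\wt\beta-s|\beta|$. Let $B[s]$ be the graded subalgebra of all $x\in\bigoplus_{\ell_s(\beta)=0}B^\beta$ with $\Delta(x)\in\bigoplus_{\ell_s(\alpha)\ge0}B^\alpha\otimes B$. Thus $K\subset B[0]$.

\begin{lemma}\label{lem:slopes}
If $s_1<\dots<s_k$, then the multiplication map $B[s_1]\otimes\dots\otimes B[s_k]\to B$ is injective.
\end{lemma}

\begin{proof}
Put $\ell=\ell_{s_1}$. For $i\ge2$ and $\alpha\ne0$ we have $\ell(\alpha)>\ell_{s_i}(\alpha)$. Hence every $z\in B[s_2]\cdots B[s_k]$ satisfies
\[
\Delta(z)\in1\otimes z+\bigoplus_{\ell(\alpha)>0}B^\alpha\otimes B.
\]
By induction on $k$, it suffices to exclude a relation $\sum_jy_jz_j=0$ in which the $y_j\in B[s_1]$ are homogeneous and linearly independent, and the $z_j$ are nonzero elements of this kind. Let $\beta$ be a degree of greatest length among the $\deg y_j$. Since $\ell(\beta)=0$, only the term $1\otimes z_j$ of $\Delta(z_j)$ contributes to the component of $\Delta(y_j)\Delta(z_j)$ in $B^\beta\otimes B$. This component is therefore $y_j\otimes z_j$ if $\deg y_j=\beta$, and zero otherwise. So $\sum_{\deg y_j=\beta}y_j\otimes z_j=0$, which is impossible.
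\end{proof}

\begin{lemma}\label{lem:real}
We have $X_n\in B[\frac1{2n-1}]$ and $Y_n\in B[\frac{-1}{2n-1}]$. All powers of $X_n$ and $Y_n$ are nonzero.
\end{lemma}

\begin{proof}
Let $(x,s)$ be $(X_n,\frac1{2n-1})$ or $(Y_n,\frac{-1}{2n-1})$, so that $\ell_s(\deg x)=0$. In $\Delta(x)-x\otimes1-1\otimes x$, the first tensor factors have lengths strictly between $0$ and $2n-1$. By Lemma \ref{lem:delta}, their weights are at least $1$ for $X_n$ and at least $0$ for $Y_n$. In both cases $\ell_s$ is positive on their degrees. Hence $x\in B[s]$, and the component of $\Delta(x^k)$ in $B^{\deg x}\otimes B$ is
\[
(1+\omega+\dots+\omega^{k-1})\,x\otimes x^{k-1},\qquad\omega=\chi(x,x)=\pm q.
\]
As $x\ne0$ by \eqref{eq:phi1}, induction gives $x^k\ne0$.
\end{proof}

\section{Root multiplicities and a PBW basis of $B(\V)$}

\begin{theor}\label{thm:pbw}
Assume that $q$ is not a root of unity.

\textup{(a)} The positive roots of $B(\V)$ are $n\delta-\alpha_1$, $n\delta-\alpha_2$ and $n\delta$ for $n\ge1$. The root $n\delta$ has multiplicity two if $n\equiv2\pmod4$, and all other roots have multiplicity one. The multiplicities of the imaginary roots $n\delta$ are those of the Lie superalgebra $A(0,2)^{(4)}$.

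\textup{(b)} The monomials
\[
\bigl(Y_1^{a_1}Y_2^{a_2}\cdots\bigr)\bigl(M_1^{b_0}M_3^{b_1}\cdots\bigr)\bigl(L_2^{c_1}L_4^{c_2}\cdots\bigr)\bigl(\cdots X_2^{d_2}X_1^{d_1}\bigr),
\]
with exponents in $\mathbb N_0$, almost all zero, form a basis of $B(\V)$. They are the decreasing products for the order
\[
X_1<X_2<\dots<L_4<L_2<\dots<M_3<M_1<\dots<Y_2<Y_1.
\]
\end{theor}

\begin{proof}
(a) In the product for $H_B$ given by Proposition \ref{prop:hilbert}, substitute
\[
\frac1{1-t^{n\delta}}=\frac{1+t^{n\delta}}{1-t^{2n\delta}}\qquad\text{for odd }n.
\]
The result has the form \eqref{eq:mult}, and we read off the multiplicities.

For the comparison, recall that $A(0,2)^{(4)}$ is the affinization of $\mathfrak{sl}(1|3)$ twisted by the negative supertranspose, which has order four \cite{Kac,vdL}. The fixed subalgebra is $\mathfrak{so}_3$. As $\mathfrak{so}_3$-modules, the eigenspaces for $1,i,-1,-i$ are $\C^3$, $\C^3$, $\mathrm{Sym}^2\C^3$, $\C^3$. Their zero weight spaces have dimensions $1,1,2,1$, and these are the multiplicities of $n\delta$ for $n\equiv0,1,2,3\pmod4$.

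(b) The powers of $Y_n$, the monomials of Proposition \ref{prop:K}, and the powers of $X_n$ are linearly independent families in $B[\frac{-1}{2n-1}]$, $B[0]$ and $B[\frac1{2n-1}]$ respectively, by that proposition and Lemma \ref{lem:real}. Since
\[
-1<-\tfrac13<-\tfrac15<\dots<0<\dots<\tfrac15<\tfrac13<1,
\]
Lemma \ref{lem:slopes} shows that the stated monomials are linearly independent. Exactly one of the elements $X_n,Y_n,L_{2n},M_{2n-1}$ lies in each of the degrees $k\delta-\alpha_2$, $k\delta-\alpha_1$ and $k\delta$, $k\ge1$. By Proposition \ref{prop:hilbert}, the number of monomials of degree $\beta$ is therefore $\dim B^\beta$, and they form a basis.
\end{proof}

\end{document}
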